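\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,centering,text={6.5in,9in}]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}

\begin{document}

\title[Gutt-Hutchings and symplectic homology capacities]{The Gutt-Hutchings capacities do not bound the symplectic homology capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

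\begin{abstract}
Ahn proved that the first Gutt-Hutchings capacity of a $2n$-dimensional Liouville domain equals its symplectic homology capacity if the boundary is dynamically convex, and later if all Conley-Zehnder indices are at least $n$. We show that for $n\geq3$ the equality fails for star-shaped domains, by an arbitrarily large factor, as soon as one orbit of index $n-1$ is allowed. We compute both capacities on an explicit family of quartic domains, and find that every pair of positive numbers $a\leq b$ occurs. Along this family each of the higher Gutt-Hutchings capacities also stays bounded, while the symplectic homology capacity tends to infinity. The equality of the relative capacities fails in every closed symplectically aspherical manifold of dimension at least six.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\subsection{Motivation}
The symplectic homology capacity $c^{SH}(K)$ of a Liouville domain $K$, which goes back to Floer, Hofer and Wysocki \cite{fhw} and to Viterbo \cite{vi}, is the action at which the fundamental class of $K$ dies in symplectic homology. The action at which it dies in $S^1$-equivariant symplectic homology is the first term of the sequence $c_1^{GH}(K)\leq c_2^{GH}(K)\leq\cdots$ of Gutt and Hutchings \cite{gh}. One always has
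\begin{align}\label{basic}
c_1^{GH}(K)\leq c^{SH}(K).
\end{align}
For a convex domain in $\RR^{2n}$, both sides are the least period of a Reeb orbit, by work of Abbondandolo and Kang \cite{ak} and of Irie \cite{i}.

In \cite{a1}, Ahn introduced relative versions $c_k^{GH}(M,K)$ and $c^{SH}(M,K)$ for a domain $K$ in a closed manifold $M$, and proved equality in \eqref{basic} and in its relative version when $\partial K$ is dynamically convex. He then weakened the hypothesis as follows.

\begin{theorem}[Ahn \cite{a2}]\label{ahn}
Let $K$ be a $2n$-dimensional Liouville domain whose contractible Reeb orbits all have Conley-Zehnder index at least $n$.
\begin{enumerate}[label=(\alph*)]
\item If $c_1(TK)=0$, then $c_1^{GH}(K)=c^{SH}(K)$.
\item If $K$ lies in a closed symplectically aspherical manifold $M$ and $\partial K$ is index-bounded, then $c_1^{GH}(M,K)=c^{SH}(M,K)$.
\end{enumerate}
\end{theorem}

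Some hypothesis is needed. The disk cotangent bundle $D^*S^n$, $n\geq 2$, has a dilation in the sense of Seidel and Solomon \cite{ss}, so its first Gutt-Hutchings capacity is finite, while $c^{SH}(D^*S^n)=\infty$. But this example rests on the nonvanishing of symplectic homology. It says nothing about star-shaped or displaceable domains, where both capacities are finite.

The closest work on that case is by Li and Zhang \cite{lz}. They study a sheaf-theoretic capacity $\widehat c_1$, which is conjecturally $c_1^{GH}$. They prove equality in the analogue of \eqref{basic} for dynamically convex domains and for toric domains, and they expect it to fail in general. They also announce, for a later paper, a star-shaped domain on which $\widehat c_1$ is smaller than the first Ekeland-Hofer capacity \cite[Theorem 1.26]{lz}. We use neither this announcement nor the conjectural identification. We work with the Floer-theoretic capacities themselves, and determine how large the gap in \eqref{basic} can be and which index causes it.

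\subsection{Results}
For $z=q+ip\in\CC^n$, write $z\cdot z=z_1^2+\cdots+z_n^2$. For $0\leq\kappa<1$, consider the smooth star-shaped domain
\begin{align*}
X_\kappa=\left\{z\in\CC^n \;\middle|\; \pi^2\left(|z|^4-\frac{1+\kappa}{2}\,|z\cdot z|^2\right)\leq1\right\}.
\end{align*}

\begin{theorem}[Theorem \ref{main}]\label{mainintro}
Let $n\geq3$ and $0\leq\kappa<1$. Then
\begin{align*}
c_1^{GH}(X_\kappa)=1\qquad\text{and}\qquad c^{SH}(X_\kappa)=\frac{1}{\sqrt{1-\kappa^2}}.
\end{align*}
\end{theorem}

The domain $X_0$ is convex (Remark \ref{convex}), so the equality of the two capacities fails arbitrarily $C^\infty$-close to a convex domain. Rescaling $X_\kappa$ shows that \eqref{basic} is the only relation between them.

\begin{corollary}
Let $n\geq3$. As $K$ runs over the star-shaped domains in $\RR^{2n}$, the pair $\left(c_1^{GH}(K),c^{SH}(K)\right)$ takes exactly the values $(a,b)$ with $0<a\leq b<\infty$. \qed
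\end{corollary}

Next we show that the index bound in Theorem \ref{ahn} is optimal. Part (a) below is a small refinement of Ahn's argument, and part (b) shows that it cannot be pushed any further.

\begin{theorem}\label{sharpintro}
\begin{enumerate}[label=(\alph*)]
\item (Proposition \ref{criterion}) If $\partial K$ is nondegenerate, both parts of Theorem \ref{ahn} hold under the weaker assumption that no good contractible Reeb orbit of period at most $c_1^{GH}$ has index exactly $n-1$.
\item (Theorem \ref{sharp}) Let $M$ be a closed symplectically aspherical manifold of dimension $2n\geq6$, and let $C>1$. There is a displaceable domain $K\subset M$, star-shaped in a Darboux chart and with nondegenerate index-bounded boundary, such that one closed Reeb orbit has index $n-1$, all the others have index at least $n$, and
\begin{align*}
C\,c_1^{GH}(M,K)<c^{SH}(M,K)<\infty.
\end{align*}
The same inequalities hold for $c_1^{GH}(K)$ and $c^{SH}(K)$.
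\end{enumerate}
\end{theorem}

One might still hope to bound $c^{SH}$ by a multiple of a higher Gutt-Hutchings capacity. This fails too. All the domains $X_\kappa$ lie in the region
\begin{align*}
Z=\left\{q+ip\in\CC^n \;\middle|\; 2\pi|q\wedge p|\leq1\right\}
\end{align*}
of bounded angular momentum.

\begin{theorem}[Theorem \ref{higher}]\label{higherintro}
Let $n\geq3$ and $k\geq1$. Every star-shaped domain $K\subset Z$ satisfies
\begin{align*}
c_k^{GH}(K)\leq\left\lceil\frac{k}{n-2}\right\rceil.
\end{align*}
Equality holds for $K=X_\kappa$ whenever the right side is at most $(1-\kappa^2)^{-1/2}$. In particular, $c^{SH}(X_\kappa)/c_k^{GH}(X_\kappa)\to\infty$ as $\kappa\to1$, for every $k$.
\end{theorem}

The choice of $X_\kappa$ combines two earlier ideas. Hermann \cite{he} separated capacities by using thin star-shaped domains that contain a Lagrangian torus. Here the torus is replaced by the Lagrangian $S^1\cdot S^{n-1}\subset\CC^n$. Seidel and Solomon \cite{ss} passed dilations from the fiber of a Lefschetz fibration to its total space. Here the fibration is $z\mapsto z\cdot z$, and it cuts $Z$ into copies of $D^*S^{n-1}$ of a fixed size. The proof of Theorem \ref{mainintro} itself needs only an index computation and standard properties of filtered symplectic homology. Theorem \ref{higherintro} alone uses Viterbo's isomorphism with the homology of the free loop space.

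\begin{remark}
For $n=2$, the example $D^*S^2$ shows that the index bound in Theorem \ref{ahn}(a) is again optimal among Liouville domains. We do not decide whether $c_1^{GH}=c^{SH}$ for all star-shaped domains in $\RR^4$.
\end{remark}

\subsection{Organization of the paper}
Section 2 lists the known facts that we use. Section 3 describes the closed Reeb orbits on $\partial X_\kappa$. Theorems \ref{mainintro} and \ref{sharpintro} are proved in Section 4, and Theorem \ref{higherintro} in Section 5.

\section{Preliminaries}
\subsection{Conventions}
Homology has coefficients in $\QQ$. We follow the conventions of \cite{gh}, in which Reeb orbits have positive action. The actions and degrees in \cite{a1} are the negatives of ours. Closed orbits may be multiply covered, and orbits that differ by a time shift are identified.

On $\CC^n$ we use $\lambda=\frac12\sum(q_j\,dp_j-p_j\,dq_j)$, $\omega=d\lambda$ and $\iota_{X_H}\omega=-dH$, so that $\pi|z|^2$ generates the flow $e^{2\pi it}$. A \textbf{star-shaped domain} is a set $\{F\leq1\}$, where $F$ is positively homogeneous of degree two, and is smooth and positive away from the origin. The Reeb flow on its boundary is the Hamiltonian flow $\phi^t$ of $F$.

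For a path $\Phi$ in $\mathrm{Sp}(2d)$ starting at the identity, $\mu(\Phi)$ denotes the lower semicontinuous extension of the Conley-Zehnder index, and $\widehat\mu(\Phi)$ the mean index. We need the following facts; see \cite{gg,lo}, and \cite{bg} for the quasimorphism property.
\begin{enumerate}[label=(I\arabic*)]
\item Both indices are invariant under conjugation and additive under direct sums. Multiplication by a loop of Maslov index $m$ adds $2m$ to them.
\item The path $e^{2\pi i\theta t}$, $0\leq t\leq1$, in $\mathrm{Sp}(2)$ has $\mu=2\lceil\theta\rceil-1$ and $\widehat\mu=2\theta$. The shear generated by $cp^2$ with $c>0$ has $\mu=\widehat\mu=0$.
\item A path generated by a positive definite, possibly time-dependent, quadratic Hamiltonian has $\mu\geq d$.
\item We have $|\mu-\widehat\mu|\leq d$. The mean index is a continuous function on the universal cover of $\mathrm{Sp}(2d)$, and $|\widehat\mu(\Phi\Psi)-\widehat\mu(\Phi)-\widehat\mu(\Psi)|$ is bounded by a constant depending only on $d$.
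\end{enumerate}
The \textbf{index} $\mu(\gamma)$ of a closed Reeb orbit is the index $\mu$ of the linearized flow on the contact structure. Suppose that $\gamma$ has period $T$ and starts at $z\in\{F=1\}$, and put $\Phi(t)=d\phi^t(z)$ for $0\leq t\leq T$. The flow preserves the radial and the Reeb vector fields, which span the symplectic complement of the contact structure. Hence (I1) and (I2) give
\begin{align}\label{plusone}
\mu(\gamma)=\mu(\Phi)+1.
\end{align}
The boundary of a domain is \textbf{index-bounded} if the contractible orbits of any given index have bounded periods.

\subsection{Filtered symplectic homology}\label{filtered}
Let $K$ be a $2n$-dimensional Liouville domain with $c_1(TK)=0$. We use contractible loops only. If $L>0$ is not a period of a Reeb orbit, we have the groups $SH_*^{<L}(K)$ and $SH_*^{S^1,<L}(K)$, their positive parts $SH_*^{+,<L}(K)$ and $SH_*^{S^1,+,<L}(K)$, and natural maps that increase $L$. They have the following properties \cite{bo13,bo,gs,gh,vi}.
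\begin{enumerate}[label=(S\arabic*)]
\item For small $\epsilon>0$, $SH_*^{<\epsilon}(K)=H_{*+n}(K,\partial K)$ and $SH^{S^1,<\epsilon}(K)=SH^{<\epsilon}(K)\otimes H(BS^1)$. We write $e\in SH_n^{<\epsilon}(K)$ for the fundamental class, and $u^k$ for the generator of $H_{2k}(BS^1)$.
\item The groups change only when $L$ crosses a period. For an isolated period $T$ and small $\epsilon$ there is a long exact sequence
\begin{align*}
\cdots\to SH_{*+1}^{[T]}(K)\to SH_*^{<T-\epsilon}(K)\to SH_*^{<T+\epsilon}(K)\to SH_*^{[T]}(K)\to\cdots,
\end{align*}
where $SH^{[T]}$ is the homology in the action window $(T-\epsilon,T+\epsilon)$. There is also an exact sequence
\begin{align*}
SH_{*+1}^{+,<L}(K)\xrightarrow{\ \delta\ }SH_*^{<\epsilon}(K)\longrightarrow SH_*^{<L}(K).
\end{align*}
The same statements hold equivariantly.
\item The Gysin sequence
\begin{align*}
SH_*^{+,<L}(K)\xrightarrow{\ I\ }SH_*^{S^1,+,<L}(K)\xrightarrow{\ U\ }SH_{*-2}^{S^1,+,<L}(K)
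\end{align*}
is exact. The maps $I$ and $U$ commute with $\delta$, where on the groups in (S1) we have $I(x)=x\otimes1$, and $U$ lowers the power of $u$ by one.
\item If $e$ vanishes in $SH^{<c}(K)$, then the map $SH^{<L}(K)\to SH^{<L'}(K)$ is zero whenever $L'>L+c$.
\end{enumerate}
Property (S4) holds because the pair-of-pants product respects the action filtration and has $e$ as its unit. This argument is due to Irie; see \cite[Proposition 3.5]{gs}.

\begin{definition}
The \textbf{symplectic homology capacity} and the \textbf{Gutt-Hutchings capacities} of $K$ are
\begin{align*}
c^{SH}(K)&=\inf\left\{L \;\middle|\; e\text{ vanishes in }SH^{<L}(K)\right\},\\
c_k^{GH}(K)&=\inf\left\{L \;\middle|\; \delta U^{k-1}\alpha=e\otimes1\text{ for some }\alpha\in SH_{n-1+2k}^{S^1,+,<L}(K)\right\}.
\end{align*}
\end{definition}

These capacities are conformal, and monotone under exact embeddings. On star-shaped domains $\{F\leq 1\}$ they are therefore continuous in $F$, for uniform convergence on the unit sphere. On an ellipsoid, $c^{SH}$ and $c_1^{GH}$ equal the least period. By (S2) and (S3),
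\begin{align}\label{dies}
c_k^{GH}(K)\leq\inf\left\{L \;\middle|\; e\otimes u^{k-1}\text{ vanishes in }SH^{S^1,<L}(K)\right\}.
\end{align}
Equality holds if $K$ is star-shaped, since then $H(K,\partial K)=\QQ e$.

\begin{lemma}\label{spectral}
Let $K$ be a star-shaped domain whose set of periods is discrete.
\begin{enumerate}[label=(\alph*)]
\item $T=c^{SH}(K)$ is a period, and $SH_{n+1}^{[T]}(K)\neq0$.
\item $T=c_k^{GH}(K)$ is a period, and $SH_{n-1+2k}^{S^1,[T]}(K)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The class $e$, or $e\otimes u^{k-1}$, is nonzero at level $T-\epsilon$ and zero at level $T+\epsilon$. Now apply (S2).
\end{proof}

Let $T$ be an isolated period, and let $\Sigma\subset\partial K$ be the fixed point set of the time-$T$ Reeb flow. We call $T$ \textbf{Morse-Bott} if $\Sigma$ is a closed submanifold, $d\lambda|_\Sigma$ has constant rank, and $T\Sigma$ is the kernel of $d\phi^T-\mathrm{id}$ on $T\partial K|_\Sigma$. The circle $S^1=\RR/T\ZZ$ acts on $\Sigma$. The next statement is the standard computation of local Floer homology; see \cite{kvk,agkm}, and \cite[Appendix D]{rz} for the local system.

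\begin{theorem}\label{mb}
Suppose that $T$ is Morse-Bott, that $\Sigma$ is connected, and that its orbits have index $\mu$. Then there is an $S^1$-equivariant local system $\OO$ on $\Sigma$, with stalk $\QQ$ and monodromy in $\{\pm1\}$, such that
\begin{align*}
SH_*^{[T]}(K)\cong H_{*-\mu}(\Sigma;\OO)\qquad\text{and}\qquad SH_*^{S^1,[T]}(K)\cong H^{S^1}_{*-\mu}(\Sigma;\OO).
\end{align*}
\end{theorem}

If $S^1$ acts freely, then $\OO$ descends to $\Sigma/S^1$, and the last group is $H_{*-\mu}(\Sigma/S^1;\OO)$.

\subsection{Relative symplectic capacities}
Let $M$ be closed and symplectically aspherical, and let $K\subset M$ be a Liouville domain with index-bounded boundary. The capacities $c^{SH}(M,K)$ and $c_k^{GH}(M,K)$ of \cite{a1} are defined by the formulas above, with the relative groups $SH_M^{>-L}(K;\Lambda)$ and $SH_M^{S^1,-,>-L}(K;\Lambda)$ over the Novikov field $\Lambda$ in place of $SH^{<L}(K)$ and $SH^{S^1,+,<L}(K)$.

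\begin{theorem}[Dickstein, Ganor, Polterovich and Zapolsky \cite{dgpz}; Ahn {\cite[Proposition 3.10]{a1}}]\label{local}
If moreover $\pi_1(\partial K)\to\pi_1(M)$ is injective, then $SH_M(K;\Lambda)\cong SH(K;\Lambda)$ and $SH_M^{S^1}(K;\Lambda)\cong SH^{S^1}(K;\Lambda)$.
\end{theorem}

These isomorphisms are constructed on chain level. The orbits in the upper part of the Hamiltonians disappear under completion, and each remaining generator is sent to itself times a power of the Novikov variable. The construction therefore applies also to the subcomplex spanned by the orbits of action greater than $-L$, and it preserves the line spanned by the fundamental class. So in the situation of Theorem \ref{local},
\begin{align}\label{relabs}
c^{SH}(M,K)=c^{SH}(K)\qquad\text{and}\qquad c_1^{GH}(M,K)=c_1^{GH}(K).
\end{align}
We use \eqref{relabs} only for the relative assertion of Theorem \ref{sharp}.

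\section{Reeb dynamics on $\partial X_\kappa$}
\noindent\textbf{Notation.} Throughout this section $n\geq3$ and $b=(1-\kappa^2)^{-1/2}$. We write $V=SO(n)/SO(n-2)$ for the manifold of orthonormal $2$-frames in $\RR^n$, and $Q=\{z\cdot z=0\}\subset\CC P^{n-1}$ for the quadric. The manifold $V$ is connected of dimension $2n-3$. It is $\RR P^3$ for $n=3$ and is simply connected for $n\geq4$. The quadric is connected and simply connected, of real dimension $2(n-2)$.

\subsection{Reduction to $\CC^2$}
Put $E=\pi|z|^2$ and $J=2\pi|q\wedge p|$. Then $J^2=E^2-\pi^2|z\cdot z|^2$, and $X_\kappa=\{F\leq1\}$, where
\begin{align}\label{F}
F^2=\pi^2\left(|z|^4-\frac{1+\kappa}2|z\cdot z|^2\right)=\frac{1-\kappa}{2}E^2+\frac{1+\kappa}{2}J^2.
\end{align}
These functions are invariant under $O(n)\subset U(n)$. Since $q$ and $p$ span at most a plane, $O(n)$ moves every point into $\CC^2=\CC^2\times\{0\}$. This subspace is the fixed set of $\mathrm{diag}(1,1,-1,\dots,-1)$. Hence it is invariant under $\phi^t$, and along it the linearized flow splits as $\Phi=\Phi_1\oplus\Phi_2$ on $\CC^2\oplus\CC^{n-2}$.

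On $\CC^2$ we use the unitary coordinates $w_1=(z_1+iz_2)/\sqrt2$ and $w_2=(z_1-iz_2)/\sqrt2$, and we put $x_j=\pi|w_j|^2$. Then $z\cdot z=2w_1w_2$ and $x_2-x_1=2\pi(q_1p_2-q_2p_1)$, and
\begin{align*}
F|_{\CC^2}=f(x_1,x_2)=\sqrt{x_1^2+x_2^2-2\kappa x_1x_2}.
\end{align*}
So $\phi^t$ multiplies $w_j$ by $e^{2\pi i\nu_jt}$, where $\nu_j=\partial f/\partial x_j$. On $\{f=1\}$ we have
\begin{align}\label{freq}
\nu_1=x_1-\kappa x_2,\qquad\nu_2=x_2-\kappa x_1,\qquad\nu_1+\nu_2=(1-\kappa)(x_1+x_2)\geq1-\kappa.
\end{align}

\begin{lemma}\label{sandwich}
We have $X_\kappa\subset Z$ and $1\leq c_1^{GH}(X_\kappa)\leq c^{SH}(X_\kappa)\leq b$.
\end{lemma}
\begin{proof}
By \eqref{F}, $J\leq F\leq E$. So $X_\kappa$ lies in $Z$ and contains the ball $\{E\leq1\}$, which gives the lower bound. For every $z\in\CC^n$,
\begin{align*}
\frac\pi2|z_1+iz_2|^2=\frac\pi2\left(|z_1|^2+|z_2|^2\right)-\pi(q_1p_2-q_2p_1)\leq\frac{E+J}2.
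\end{align*}
The right side is $O(n)$-invariant and equals $\max\{x_1,x_2\}$ on $\CC^2$. Since $f^2=(1-\kappa^2)x_1^2+(x_2-\kappa x_1)^2$ and $f$ is symmetric, the right side is at most $b$ on $X_\kappa$. Thus the compact set $X_\kappa$ lies in the cylinder $\{\pi|w_1|^2\leq b\}$, and hence in ellipsoids whose least period is arbitrarily close to $b$.
\end{proof}

\begin{remark}\label{convex}
Let $\sigma_1,\sigma_2$ be the singular values of the real $n\times2$ matrix $(q,p)$. For $\kappa=0$, \eqref{F} reads $F^2=\frac{\pi^2}4\left((\sigma_1+\sigma_2)^4+(\sigma_1-\sigma_2)^4\right)$. Thus $F^{1/2}$ is a symmetric gauge function of the singular values. By von Neumann's theorem it is a norm, so $X_0$ is convex.
\end{remark}

\subsection{Periods}
For the rest of this section, $0<\kappa<1$. Define the following subsets of $\partial X_\kappa$:
\begin{align*}
P=\{z\cdot z=0,\ E=1\},\qquad\TT=\{x_1=b,\ x_2=\kappa b\}\subset\CC^2,\qquad P'=O(n)\cdot\TT.
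\end{align*}

\begin{proposition}\label{periods}
\begin{enumerate}[label=(\alph*)]
\item On $P$ the Reeb flow is $z\mapsto e^{2\pi it}z$. We have $P\cong V$ and $P/S^1=Q$.
\item The set of periods is discrete. Every closed orbit outside $P$ has period at least $b$, and those of period $b$ fill out $P'$.
\item $P'$ is a submanifold diffeomorphic to $V\times\RR/b\ZZ$, and the Reeb flow rotates the second factor.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) A point of $P$ is a pair of orthogonal vectors $q,p$ of the same fixed length. On $P\cap\CC^2$ we have $(x_1,x_2)=(1,0)$ or $(0,1)$, and the claim about the flow follows from \eqref{freq}.

(b) We may assume that the orbit lies in $\CC^2$ and has $x_1,x_2>0$. If its period is $T$, then $m_j=T\nu_j$ are integers, and $m_1+m_2\geq1$ by \eqref{freq}. Solving \eqref{freq} gives $x_1=b^2(\nu_1+\kappa\nu_2)$ and $x_2=b^2(\nu_2+\kappa\nu_1)$. Substituting in Euler's identity $x_1\nu_1+x_2\nu_2=1$, we get
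\begin{align*}
T^2=b^2\left((1-\kappa)(m_1^2+m_2^2)+\kappa(m_1+m_2)^2\right).
\end{align*}
So only finitely many periods lie below any bound. Moreover $T\geq b$, with equality exactly when $(m_1,m_2)$ is $(1,0)$ or $(0,1)$. The first case is the torus $\TT$. The second is its image under the reflection $z_2\mapsto-z_2$, which exchanges $w_1$ and $w_2$.

(c) Since $O(n-2)$ fixes $\TT$, we have $P'=SO(n)\cdot\TT$. On $\TT$ the flow rotates $w_1$ with period $b$ and fixes $w_2$, while $SO(2)$ acts by $(e^{i\theta}w_1,e^{-i\theta}w_2)$. So $P'$ is a single orbit of $SO(n)\times\RR$. Suppose that $g\phi^t(z)=z$ with $z\in\TT$. On $\TT$ we have $q_1p_2-q_2p_1<0$, so $g$ preserves the plane $\RR^2$ and its orientation. Thus $g\in SO(2)\times SO(n-2)$. Looking at $w_2$ gives $g\in SO(n-2)$, and then looking at $w_1$ gives $t\in b\ZZ$. The stabilizer of $z$ is therefore $SO(n-2)\times b\ZZ$.
\end{proof}

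\subsection{Indices}
\begin{proposition}\label{indices}
\begin{enumerate}[label=(\alph*)]
\item The orbits of period $m$ in $P$ have index
\begin{align*}
\mu_m=(n-1)(2m-1)-2\lfloor m\kappa\rfloor\geq n-1+2(m-1)(n-2),
\end{align*}
with equality if $m<b$. In particular $\mu_1=n-1$.
\item Every closed orbit outside $P$ has index at least $n$. Those of period $b$ have index $n$.
\item If $\kappa^2$ is irrational, the periods in $(0,b]$ are the positive integers $m<b$ and the number $b$. They are Morse-Bott, with fixed point sets $P$ and $P'$ respectively.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $z\in\CC^2\cap\partial X_\kappa$. For $v\in\CC^{n-2}$, \eqref{F} gives
\begin{align}\label{normal}
F(z,v)=1+\pi^2\left(|z|^2|v|^2-\frac{1+\kappa}2\,\mathrm{Re}\left(\overline{z\cdot z}\;v\cdot v\right)\right)+O(|v|^4).
\end{align}
The quadratic term, evaluated along the orbit, generates $\Phi_2$. It is positive definite because $\kappa<1$, so (I3) gives $\mu(\Phi_2)\geq n-2$. It also shows that $\Phi_2$ preserves each coordinate line of $\CC^{n-2}$.

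Differentiating the flow on $\CC^2$ gives
\begin{align}\label{shear}
\Phi_1(t)=\mathrm{diag}\left(e^{2\pi i\nu_1t},e^{2\pi i\nu_2t}\right)(1+tA),
\end{align}
where $1+tA$ is the linear flow of the quadratic form $\frac12\sum_{j,l}f_{x_jx_l}\,dx_j\,dx_l$ on $T_z\CC^2$. Since $f$ is a Euclidean norm, its Hessian is positive semidefinite, with kernel spanned by $(x_1,x_2)$. If $x_1x_2=0$, the quadratic form therefore vanishes and $A=0$. If $x_1x_2\neq0$, it is the square of a nonzero linear function. In that case $1+tA$ is conjugate to the direct sum of the shear in (I2) and a constant path, so it has index $-1$, and $\ker A$ has dimension $3$.

(a) Take $(x_1,x_2)=(1,0)$, so that $(\nu_1,\nu_2)=(1,-\kappa)$. The quadratic term of \eqref{normal} is $\pi|v|^2$. Thus $\Phi(t)$ is $e^{-2\pi i\kappa t}$ on the $w_2$-axis and $e^{2\pi it}$ on the other $n-1$ axes. The formula for $\mu_m$ follows from (I2) and \eqref{plusone}, and the inequality from $\lfloor m\kappa\rfloor\leq m-1$. If $m<b$, then $m(1-\kappa)\leq m^2(1-\kappa^2)<1$, so $\lfloor m\kappa\rfloor=m-1$.

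(b) Here the first factor in \eqref{shear} is a loop of Maslov index $m_1+m_2\geq1$. So $\mu(\Phi_1)=2(m_1+m_2)-1$, and
\begin{align}\label{sum}
\mu(\gamma)=2(m_1+m_2)+\mu(\Phi_2)\geq n.
\end{align}
Now let $z(t)$ be an orbit of period $b$ in $\TT$, and let $j\geq3$. Apply to it the infinitesimal rotations of the $(1,j)$-plane and of the $(2,j)$-plane. This shows that $v_j(t)=z_1(t)$ and $v_j(t)=z_2(t)$ solve the linearized equation on the $j$-th coordinate line. These solutions are $b$-periodic, and they are independent over $\RR$ because $q_1p_2-q_2p_1\neq0$. Hence $\Phi_2$ restricts on this line to a loop in $\mathrm{Sp}(2)$. Its Maslov index is the winding number of
\begin{align*}
z_1(t)=\frac{1}{\sqrt2}\left(e^{2\pi it/b}w_1+w_2\right),
\end{align*}
which is $1$ because $|w_1|>|w_2|$. Each line thus contributes $1$ to $\mu(\Phi_2)$, and \eqref{sum} gives $\mu(\gamma)=n$.

(c) Both $\kappa$ and $b$ are irrational, so Proposition \ref{periods} gives the periods and the fixed point sets. On $P$, the kernel of $\Phi(m)-1$ has dimension $2n-2=\dim P+1$, since $m\kappa\notin\ZZ$. On $P'$, the kernel of $\Phi(b)-1$ has dimension $3+2(n-2)=\dim P'+1$. In both cases the extra direction is the radial one. Finally, $d\lambda$ has constant rank on $P$ and on $P'$, because each is an orbit of a group that preserves $\lambda$.
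\end{proof}

\begin{proposition}\label{perturb}
Arbitrarily $C^\infty$-close to $X_\kappa$ there is a star-shaped domain with nondegenerate, index-bounded boundary, on which one closed orbit has index $n-1$ and all the others have index at least $n$.
\end{proposition}
\begin{proof}
Let $D$ bound the defect in (I4) for all $d\leq n$. Consider any trajectory of $F$ of length $T$, closed or not. By \eqref{freq} and \eqref{shear} we have $\widehat\mu(\Phi_1)\geq2(1-\kappa)T-D$, and by (I3) and (I4) we have $\widehat\mu(\Phi_2)\geq0$. Fix $T_0$ with $2(1-\kappa)T_0-D>D+1$.

Let $G$ be homogeneous of degree two and $C^2$-close to $F$ on the unit sphere. By compactness, the linearized flow of $G$ has mean index at least $D+1$ along every trajectory of length $T_0$, and at least $-D-1$ along every shorter one. Cutting a closed orbit $\gamma$ of period $T$ into such pieces, we obtain from (I4) and \eqref{plusone} that
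\begin{align*}
\mu(\gamma)\geq\lfloor T/T_0\rfloor-D-n.
\end{align*}
So $\{G=1\}$ is index-bounded, and its orbits of index less than $n$ have periods bounded independently of $G$. As $G\to F$, such orbits subconverge to closed orbits of $F$. By lower semicontinuity and Proposition \ref{indices}, the limits are orbits of period $1$ in $P$. Hence, for $G$ close enough to $F$, every orbit of index less than $n$ has period close to $1$.

The period $1$ is Morse-Bott for every $0<\kappa<1$, by the proof of Proposition \ref{indices}(c). Choose a Morse function on $Q=P/S^1$ with exactly one critical point of index zero, and use it to perturb $F$ as in \cite{bou}. The orbits of period close to $1$ become nondegenerate and correspond to the critical points. A critical point of index $j$ gives an orbit of index $n-1+j$. A further small generic perturbation preserves this description and makes all closed orbits nondegenerate.
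\end{proof}

\section{Comparison of $c_1^{GH}$ and $c^{SH}$}
\subsection{The capacities of $X_\kappa$}
We continue to assume $n\geq3$ and to write $b=(1-\kappa^2)^{-1/2}$. The orbits of index $n-1$ create a class that lives from action $1$ to action $b$. This already forces $c^{SH}$ to be large.

\begin{lemma}\label{bar}
If $\kappa^2$ is irrational, then $c^{SH}(X_\kappa)\geq b-1$.
\end{lemma}
\begin{proof}
At period $1$ the circle acts freely on $P$ with simply connected quotient $Q$, so the local system in Theorem \ref{mb} is trivial. Hence $SH_{n-1}^{[1]}(X_\kappa)=H_0(P)=\QQ$. Below action $1$ the homology is concentrated in degree $n$. By (S2), $SH_{n-1}^{<L}(X_\kappa)=\QQ$ for $L$ slightly larger than $1$.

For an integer $2\leq m<b$ we have $\mu_m\geq n+1$, so $SH_n^{[m]}(X_\kappa)=0$. By (S2) again, the map $SH_{n-1}^{<L}(X_\kappa)\to SH_{n-1}^{<L'}(X_\kappa)$ is injective for $L<L'<b$. Now (S4) gives $c^{SH}(X_\kappa)\geq L'-L$. Let $L\to1$ and $L'\to b$.
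\end{proof}

\begin{theorem}\label{main}
For $0\leq\kappa<1$, we have $c_1^{GH}(X_\kappa)=1$ and $c^{SH}(X_\kappa)=b$.
\end{theorem}
\begin{proof}
Both capacities are continuous in $\kappa$, and they lie in $[1,b]$ by Lemma \ref{sandwich}. This settles $\kappa=0$.

We first compute $c_1^{GH}$. Suppose that $\kappa^2$ is irrational. By Theorem \ref{mb} and Propositions \ref{periods} and \ref{indices},
\begin{align*}
SH_{n+1}^{S^1,[b]}(X_\kappa)\cong H_1(P'/S^1;\OO)=H_1(V;\OO).
\end{align*}
This group vanishes, because $\pi_1(V)$ is finite and the coefficients are rational. By Lemma \ref{spectral}, $c_1^{GH}(X_\kappa)$ is a period less than $b$, so it is an integer. Thus $c_1^{GH}(X_\kappa)$ is a continuous function of $\kappa\in[0,1)$ with integer values on a dense set. It is therefore constant, and its value at $\kappa=0$ is $1$.

We now compute $c^{SH}$. Suppose again that $\kappa^2$ is irrational. By Lemma \ref{spectral} and Theorem \ref{mb}, $c^{SH}(X_\kappa)$ is either $b$ or an integer $m<b$ with
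\begin{align*}
H_{n+1-\mu_m}(V;\OO)\neq0,\qquad\text{where}\qquad n+1-\mu_m=2-2(m-1)(n-2).
\end{align*}
If $n\geq4$, this degree is negative unless $m=1$. If $n=3$, it is negative unless $m\leq2$, and $m=1$ is excluded because $H_2(\RR P^3;\QQ)=0$. Put $m_0=1$ for $n\geq4$ and $m_0=2$ for $n=3$. By continuity and Lemma \ref{bar}, we have for every $\kappa$
\begin{align*}
c^{SH}(X_\kappa)\in\{m_0,b\}\qquad\text{and}\qquad b-1\leq c^{SH}(X_\kappa)\leq b.
\end{align*}
If $b\leq m_0$, this gives $c^{SH}(X_\kappa)=b$. The values of $\kappa$ with $b>m_0$ form an interval. On this interval the continuous function $c^{SH}(X_\kappa)$ is either always $m_0$ or always $b$. The lower bound $b-1$ excludes the first alternative as $\kappa\to1$.
\end{proof}

\subsection{The sharp index condition}
Recall that a nondegenerate orbit is \textbf{good} unless it is an even cover of a simple orbit whose index has the opposite parity. The following proof is Ahn's Gysin sequence argument \cite[\S4.4]{a1}, using only the surjectivity of $I$.

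\begin{proposition}\label{criterion}
Let $K$ be a Liouville domain of any dimension $2n$, with $c_1(TK)=0$ and nondegenerate boundary. Suppose that no good contractible Reeb orbit of period at most $c_1^{GH}(K)$ has index $n-1$. Then $c_1^{GH}(K)=c^{SH}(K)$. The corresponding statement holds for $c_1^{GH}(M,K)$ and $c^{SH}(M,K)$ when $M$ is closed and symplectically aspherical and $\partial K$ is index-bounded.
\end{proposition}
\begin{proof}
By \eqref{basic}, we may assume that $c=c_1^{GH}(K)$ is finite. Choose $L>c$ such that $(c,L]$ contains no period. There is a class $\alpha\in SH_{n+1}^{S^1,+,<L}(K)$ with $\delta\alpha=e\otimes1$. A good orbit contributes one copy of $\QQ$ to the equivariant homology of its action window, in the degree given by its index, and the other orbits contribute nothing \cite{gutt,gh}. The assumption therefore gives $SH_{n-1}^{S^1,+,<L}(K)=0$, so $U\alpha=0$.

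By (S3), $\alpha=I\alpha'$ for some $\alpha'\in SH_{n+1}^{+,<L}(K)$, and $\delta\alpha'\otimes1=e\otimes1$. Hence $\delta\alpha'=e$, and $c^{SH}(K)\leq L$ by (S2). Now let $L\to c$.

The exact sequences and the description of the generators used here are established for the relative groups in \cite[Corollary 3.8, \S4.1 and \S4.4]{a1}. So the same proof applies to the relative capacities, with contractibility understood in $M$.
\end{proof}

\begin{theorem}\label{sharp}
Let $M$ be a closed symplectically aspherical manifold of dimension $2n\geq6$, and let $C>1$. There is a displaceable domain $K\subset M$, star-shaped in a Darboux chart, whose boundary has the properties listed in Proposition \ref{perturb} and which satisfies
\begin{align*}
C\,c_1^{GH}(M,K)=C\,c_1^{GH}(K)<c^{SH}(K)=c^{SH}(M,K)<\infty.
\end{align*}
\end{theorem}
\begin{proof}
Choose $\kappa$ with $b>C$. By Theorem \ref{main} and continuity, a sufficiently small perturbation $K$ of $X_\kappa$ as in Proposition \ref{perturb} satisfies $C\,c_1^{GH}(K)<c^{SH}(K)<\infty$. Rescaling changes neither this inequality nor the indices. After rescaling, $K$ fits into a displaceable Darboux ball in $M$. Since $\partial K$ is simply connected and index-bounded, \eqref{relabs} applies.
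\end{proof}

\section{Higher Gutt-Hutchings capacities}
We bound $c_k^{GH}$ on subsets of $Z$ by embedding them into the disk cotangent bundle of a long, thin sphere.

\subsection{Ingredients}
Let $Y$ be a closed oriented Riemannian manifold. Let $\LL Y$ be its space of $H^1$ loops, and let $\LL^{<L}Y$ be the set of loops with $\int_0^1|\dot\gamma|^2dt<L^2$. We identify $Y$ with the constant loops, and define
\begin{align*}
\ell_k(Y)=\inf\left\{L \;\middle|\; [Y]\otimes u^{k-1}\text{ vanishes in }H_*^{S^1}(\LL^{<L}Y)\right\}.
\end{align*}
We use Viterbo's isomorphism in its filtered equivariant form. See also \cite{as} for the filtration and the role of the spin condition.

\begin{theorem}[Viterbo \cite{vi,vi2}]\label{viterbo}
Let $Y$ be simply connected and spin. If $L$ is not the length of a closed geodesic, then $SH_*^{S^1,<L}(D^*Y)\cong H_*^{S^1}(\LL^{<L}Y)$. These isomorphisms commute with the maps that increase $L$, and for small $L$ they send $e\otimes u^k$ to $\pm[Y]\otimes u^k$.
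\end{theorem}

Together with \eqref{dies}, this gives
\begin{align}\label{ckl}
c_k^{GH}(D^*Y)\leq\ell_k(Y).
\end{align}
On the equivariant homology of a space, $U$ denotes the cap product with the generator of $H^2(BS^1)$. The computation of the rational equivariant homology of $\LL S^d$ gives the following.

\begin{theorem}[Vigu\'e-Poirrier and Burghelea \cite{vb}]\label{vb}
For $d\geq2$, the operator $U$ vanishes on the kernel of the projection $H_*^{S^1}(\LL S^d)\to H_*(BS^1)$.
\end{theorem}

\begin{lemma}\label{round}
Let $d\geq2$, and give $S^d$ the round metric $g_0$ whose great circles have length $1$. Then $\ell_k(S^d)\leq\lceil k/(d-1)\rceil$.
\end{lemma}
\begin{proof}
Applying $U$ shows that $\ell_k\leq\ell_{k+1}$, so we may assume $k=m(d-1)$. The $j$-fold great circles form a Morse-Bott critical manifold $SO(d+1)/SO(d-1)$ of the energy, of index $(2j-1)(d-1)$; see \cite{zi}. Its negative bundle is orientable, being a homogeneous bundle with connected isotropy group. Its orbit space is the quadric $Q_{d-1}$ of complex dimension $d-1$. The Thom isomorphism gives, for $0<\epsilon<1$,
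\begin{align*}
H_*^{S^1}\left(\LL^{<j+\epsilon}S^d,\LL^{<j-\epsilon}S^d\right)\cong H_{*-(2j-1)(d-1)}(Q_{d-1}),
\end{align*}
and $U$ acts by a nonzero multiple of the hyperplane class. All these groups lie in degrees congruent to $d-1$ modulo $2$, so all connecting maps between them vanish. It follows that $H_*^{S^1}(\LL^{<m+\epsilon}S^d,S^d)$ injects into $H_*^{S^1}(\LL S^d,S^d)$. It also follows that the class $[Q_{d-1}]$ at level $j=m$ lifts to a class
\begin{align*}
\alpha\in H_{(2m+1)(d-1)}^{S^1}\left(\LL^{<m+\epsilon}S^d,S^d\right)\qquad\text{with}\qquad U\alpha\neq0.
\end{align*}

Suppose that the boundary $\partial\alpha\in H_*(S^d)\otimes H_*(BS^1)$ is zero. Then the image of $\alpha$ in $H_*^{S^1}(\LL S^d,S^d)$ lifts to $H_*^{S^1}(\LL S^d)$. After subtracting a class supported on one constant loop, we may take the lift to project to zero in $H_*(BS^1)$. Theorem \ref{vb} and the injectivity above now give $U\alpha=0$, a contradiction.

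So $\partial\alpha\neq0$. This class has degree $d+2(k-1)$ and vanishes in $H_*^{S^1}(\LL^{<m+\epsilon}S^d)$. In particular it projects to zero in $H_*(BS^1)$, so it is a nonzero multiple of $[S^d]\otimes u^{k-1}$. Hence $\ell_k(S^d)\leq m+\epsilon$ for every small $\epsilon$.
\end{proof}

\begin{lemma}\label{suspension}
Let $Y$ be the sphere $S^{d+1}$ with a smooth metric of revolution $ds^2+h(s)^2g_0$, $s\in[0,\sigma]$, where $0\leq h\leq a$. Then $\ell_k(Y)\leq a\,\ell_k(S^d)$.
\end{lemma}
\begin{proof}
Let $L>\ell_k(S^d)$. Placing a loop on the parallel at height $s$ defines an $S^1$-equivariant map of pairs
\begin{align*}
\left([0,\sigma],\{0,\sigma\}\right)\times\LL^{<L}S^d\longrightarrow\left(\LL^{<aL}Y,\{y_0,y_\sigma\}\right),
\end{align*}
where $y_0$ and $y_\sigma$ are the poles. It sends the product of the fundamental class of the interval with $[S^d]\otimes u^{k-1}$ to $\pm[Y]\otimes u^{k-1}$. This product is zero by the choice of $L$. So in $H_*^{S^1}(\LL^{<aL}Y)$ the class $[Y]\otimes u^{k-1}$ comes from the poles. As the poles are joined by a path of constant loops, it equals $[y_0]\otimes\beta$ for some $\beta\in H_*(BS^1)$. Projecting to $H_*(BS^1)$ gives $\beta=0$.
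\end{proof}

\subsection{Domains of bounded angular momentum}
\begin{theorem}\label{higher}
Let $n\geq3$ and $k\geq1$, and put $m_k=\lceil k/(n-2)\rceil$.
\begin{enumerate}[label=(\alph*)]
\item Every star-shaped domain $K\subset Z$ satisfies $c_k^{GH}(K)\leq m_k$.
\item If $m_k\leq(1-\kappa^2)^{-1/2}$, then $c_k^{GH}(X_\kappa)=m_k$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Regard $\CC^n$ as $T^*\RR^n$, with base coordinate $q$. Fix $a>1$ and $R>0$, and put $s=R|q|$. Consider on $\RR^n$ the smooth metric
\begin{align*}
g=ds^2+h(s)^2g_0,\qquad h(s)=a\tanh(2\pi s/a),
\end{align*}
where $g_0$ is the metric of Lemma \ref{round} on $S^{n-1}$. Since $\coth^2x\leq1+x^{-2}$, we have $h^{-2}\leq a^{-2}+(2\pi s)^{-2}$. Write $p=p^\parallel+p^\perp$ for the components of $p$ parallel and orthogonal to $q$, so that $J=2\pi|q||p^\perp|$. The dual norm satisfies
\begin{align*}
|p|_g^2=\frac{|p^\parallel|^2}{R^2}+\frac{J^2}{h^2}\leq\frac{|p|^2}{R^2}+\frac{J^2}{a^2},
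\end{align*}
and by continuity the bound also holds at $q=0$. On the compact set $K$ we have $J\leq1$, so $|p|_g<1$ there once $R$ is large.

Now change $h$ outside a ball containing the projection of $K$, keeping $h\leq a$, so that the metric closes up to a smooth sphere of revolution $Y$. Then $K$ embeds symplectically into $D^*Y$, and the embedding is exact because $K$ is contractible. By monotonicity, \eqref{ckl}, and Lemmas \ref{suspension} and \ref{round} with $d=n-1$,
\begin{align*}
c_k^{GH}(K)\leq c_k^{GH}(D^*Y)\leq\ell_k(Y)\leq a\,\ell_k(S^{n-1})\leq a\,m_k.
\end{align*}
Let $a\to1$.

(b) By continuity, we may assume that $\kappa^2$ is irrational and $m_k<b$. By (a) and Lemmas \ref{sandwich} and \ref{spectral}, $c_k^{GH}(X_\kappa)$ is an integer $m\leq m_k$ with $SH_{n-1+2k}^{S^1,[m]}(X_\kappa)\neq0$. The circle acts on $P$ with finite stabilizers, so $H_*^{S^1}(P;\OO)$ vanishes above degree $\dim Q=2(n-2)$. Theorem \ref{mb} and Proposition \ref{indices} then give
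\begin{align*}
n-1+2k\leq\mu_m+2(n-2)=n-1+2m(n-2).
\end{align*}
Hence $m\geq m_k$.
\end{proof}

\end{document}
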